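\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{booktabs}
\usepackage[a4paper,top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\MC}{\mathcal{C}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\MU}{\mathcal{U}}
\newcommand{\MV}{\mathcal{V}}
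\newcommand{\MY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Radical CI ideals with two hidden variables]{Radical conditional independence ideals\\ with two hidden variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ideal of the intersection axiom when each of its two premises involves a hidden variable, in the case where the ideal is generated by maximal minors. In characteristic zero we prove that it is always radical, and we give its primary decomposition with explicit generators for every component. The generators that are not minors come from packings of spanning trees. All components are normal and Cohen--Macaulay. The results hold for any sum of ideals of maximal minors in which no column is used more than twice.
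\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equations that conditional independence (CI) statements impose on observed random variables when other variables are hidden. Clarke, Mohammadi and Rauh \cite{CMR} introduced a family of determinantal ideals by adding a hidden variable to each premise of the intersection axiom. Their theorems concern a case in which one of the hidden variables is constant. They also report two computer experiments in which neither is constant: one ideal is prime, while the next has a component with $28$ generators of degree $12$. We prove a structure theorem of which these experiments are the two smallest cases.

\subsection{Structure of the paper}

Sections~\ref{sec:CI} and~\ref{sec:hidden} recall the statistical problem and what is known about it. In Section~\ref{sec:graphs} we place the ideals in a larger class, indexed by graphs; only this subsection is needed for the algebraic results. These are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:further} describes their limits.

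\subsection{Conditional independence ideals}\label{sec:CI}

A CI statement about finite random variables says that certain matrices of probabilities have rank at most one. A list of such statements therefore defines an ideal generated by $2$-minors, and its primary decomposition describes the different ways in which the statements can hold together \cite{Stu,Sul}. The basic example is the pair of premises $X\indep Y_1\mid Y_2$ and $X\indep Y_2\mid Y_1$ of the intersection axiom. Fink \cite{Fink} proved that their ideal is radical and found its minimal primes. The same is known for all binomial edge ideals \cite{HHHKR}. If a hidden variable with $r$ states is added to the conditioning set, then the matrices of observed probabilities have non-negative rank at most $r$, and the $2$-minors are replaced by $(r+1)$-minors.

\subsection{Ideals of CI statements with hidden variables}\label{sec:hidden}

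Let $X,Y_1,Y_2$ be observed variables with $d,k,\ell$ states, and let $H_1,H_2$ be hidden variables with $s-1$ and $t-1$ states. We write the observed distribution as a matrix $P$ with $d$ rows, whose columns are indexed by the grid $\MY=[k]\times[\ell]$. The grid has rows $R_i=\{i\}\times[\ell]$ and columns $C_j=[k]\times\{j\}$. For $A\subseteq\MY$ let $P_A$ be the corresponding submatrix, and let $I_r(P_A)$ be its ideal of $r$-minors. Following \cite{CMR}, the statements
\[
\MC=\big\{X\indep Y_1\mid\{Y_2,H_1\},\ \ X\indep Y_2\mid\{Y_1,H_2\}\big\}
\]
give the ideal
\[
J_\MC=\sum_{j=1}^{\ell}I_s(P_{C_j})+\sum_{i=1}^{k}I_t(P_{R_i}).
\]

Most work on $J_\MC$ treats $s=2$, where $H_1$ is constant \cite{CMR,CMM,ADF,AAL}. For unrestricted parameters, arbitrary matroids enter the problem \cite{CGMM}. We study the case
\[
s=t=d\geq3 .
\]
Here the hidden variables have the largest number of states for which the statements in $\MC$ constrain $P$. For $d=3$ both are binary.

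The following is known in this case. For $d=k=\ell=3$, a computation shows that $J_\MC$ is prime \cite[Section~4]{CMR}. For $d=k=3$ and $\ell=4$, Pfister and Steenpass \cite{PS} computed that $J_\MC$ is the intersection of two primes, one of which has $44$ generators. Clarke, Masiero and Mohammadi \cite{CMaM} then found geometric expressions for these generators. The general results are set-theoretic. Liwski and Mohammadi \cite{LM} gave equations for the main component up to radical. Liwski \cite{Liw} indexed the irreducible components by certain partitions, which he determined explicitly for $d=3$. As far as we know, radicality and generators of the main component were not known for any other $k,\ell\geq d\geq3$.

\subsection{Determinantal hyperedge ideals of graphs}\label{sec:graphs}

Throughout, $K$ is a field of characteristic zero, $d\geq3$, and
\[
n=d-1 .
\]
A \emph{graph} $G=(V,E)$ is finite and may have loops and parallel edges. We write $E_v$ for the set of edges at a vertex $v$, including loops. Let $P$ be a matrix of indeterminates with $d$ rows and one column $p_e$ for each $e\in E$, and let $R=K[P]$. For $|A|=d$ we put $[A]=\det P_A$. The zero set of an ideal $I$ is denoted by $\MV(I)$.

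\begin{Definition}
The ideal of the graph $G$ is
\[
J_G=\sum_{v\in V}I_d(P_{E_v})=\big\la\,[A] : A\subseteq E_v \text{ for some } v\in V,\ |A|=d\,\big\ra\subseteq R .
\]
\end{Definition}

Thus $\MV(J_G)$ consists of the matrices for which every $P_{E_v}$ has its columns in a hyperplane. Up to unused columns, the ideals $J_G$ are the sums of ideals $I_d(P_A)$ in which no column belongs to more than two of the sets $A$. They are determinantal hyperedge ideals in the sense of \cite{CMR}, and determinantal facet ideals in the sense of \cite{EHHM}.

\begin{Example}
The grid $\MY$ is the edge set of the complete bipartite graph $K_{k,\ell}$, and the sets $E_v$ are its rows and columns. Hence $J_\MC=J_{K_{k,\ell}}$ when $s=t=d$.
\end{Example}

\section{Main results}\label{sec:main}

We first construct the generators that are not minors. For $B\subseteq V$, let $E[B]$ be the set of edges that join two different vertices of $B$.

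\begin{Definition}\label{def:F}
Let $B\subseteq V$ with $|B|=r+1\geq2$.
\begin{enumerate}
\item A \emph{packing on $B$} is a set $T\subseteq E[B]$ that is the disjoint union of $n$ spanning trees on $B$. A packing is \emph{minimal} if it contains no other packing, on any vertex set.
\item Let $T$ be a packing on $B$, let $z=(z_1,\dots,z_d)$ be new variables, and fix $v_0\in B$. Take an unknown vector $y_v$ of length $d$ for each $v\in B\setminus\{v_0\}$, and put $y_{v_0}=0$. The linear system
\begin{equation}\label{eq:system}
(y_v-y_w)\cdot p_e=0\quad(e=vw\in T),\qquad y_v\cdot z=0\quad(v\in B\setminus\{v_0\})
\end{equation}
has $nr+r=dr$ equations in $dr$ unknowns. We denote its determinant by $F_T(z)\in R[z]$.
\end{enumerate}
\end{Definition}

Changing $v_0$ amounts to unimodular row and column operations, so $F_T$ is well defined up to sign. It is a form of degree $r$ in $z$. Its $\binom{r+n}{n}$ \emph{coefficients} lie in $R$. They are multilinear in the columns $p_e$, $e\in T$, and so have degree $nr$.

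\begin{Example}
If $T$ consists of $n$ parallel edges, then $F_T=\pm\det(P_T\mid z)$, and its coefficients are the $n$-minors of $P_T$. If $d=3$, then the twelve edges of $K_{3,4}$ form a minimal packing with $r=6$. In this case $F_T$ has $28$ coefficients of degree $12$.
\end{Example}

For a partition $\pi$ of $V$, let $G/\pi$ be the graph obtained by identifying the vertices in each block. It has the same edge set as $G$; the edges inside a block become loops. We write $0$ for the partition into singletons.

\begin{Definition}\label{def:I}
\begin{enumerate}
\item We define
\[
I_G=J_G+\big\la\,\text{coefficients of }F_T : T\text{ is a minimal packing in }G\,\big\ra,
\]
and we put $I_\pi=I_{G/\pi}$. In particular, $I_0=I_G$.
\item A partition is \emph{admissible} if there is a packing on each block with at least two vertices. Let $\Pi$ be the set of admissible partitions.
\item Let $\ML$ be the set of all $\pi\in\Pi$ with no singleton block $\{v\}$ such that all edges in $E_v$ join $v$ to one and the same other block.
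\end{enumerate}
\end{Definition}

\begin{Theorem}\label{thm:radical}
The ideal $J_G$ is radical for every graph $G$. In particular, if $s=t=d$, then $J_\MC$ is radical for all $k$ and $\ell$.
\end{Theorem}

\begin{Theorem}\label{thm:prime}
The ideal $I_G$ is prime for every graph $G$, and hence so are all the ideals $I_\pi$. The ring $R/I_G$ has rational singularities. In particular, it is normal and Cohen--Macaulay.
\end{Theorem}

A vertex with fewer than $d$ edges contributes nothing to $J_G$, so the hypothesis of the next theorem is harmless.

\begin{Theorem}\label{thm:decomp}
Suppose that $|E_v|\geq d$ for all $v\in V$. Then the minimal primary decomposition of $J_G$ is
\[
J_G=\bigcap_{\pi\in\ML}I_\pi .
\]
For $\pi\in\ML$ we have $\dim R/I_\pi=(d-1)|\pi|+(d-2)|E|+|E_\pi|$, where $E_\pi$ is the set of loops of $G/\pi$.
\end{Theorem}

\begin{Proposition}\label{prop:mingens}
If no two vertices of $G$ are joined by $d-1$ or more edges, then the minors and coefficients in Definition~\ref{def:I} generate $I_G$ minimally.
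\end{Proposition}

We now specialize to the grid. An $a\times b$ \emph{rectangle} is the product of an $a$-subset of $[k]$ and a $b$-subset of $[\ell]$. We call it \emph{large} if
\[
a,b\geq d\quad\text{and}\quad(a-d+1)(b-d+1)\geq(d-1)(d-2).
\]
A family of rectangles, no two of which share a row or a column, defines a partition of the vertices of $K_{k,\ell}$: the rows and columns of each rectangle form a block, and the other blocks are singletons.

\begin{Corollary}\label{cor:grid}
Let $s=t=d\leq k,\ell$. Then $J_\MC$ is the irredundant intersection of the following primes:
\begin{enumerate}
\item the ideals $I_\pi$ of all families, including the empty one, of large rectangles that have fewer than $k$ rows and fewer than $\ell$ columns and pairwise share no row or column;
\item the ideal $I_d(P)$, which belongs to the family $\{\MY\}$, provided that $\MY$ is large.
\end{enumerate}
The component of a family of rectangles of sizes $a_i\times b_i$ has dimension
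\[
(d-2)k\ell+(d-1)(k+\ell)+\sum_i\big(a_ib_i-(d-1)(a_i+b_i-1)\big).
\]
In particular, $J_\MC$ is prime if and only if $(k-d+1)(\ell-d+1)<(d-1)(d-2)$.
\end{Corollary}

Let $\MM$ be the statistical model, that is, the set of distributions of $(X,Y_1,Y_2)$ that are marginals of a distribution of $(X,Y_1,Y_2,H_1,H_2)$ satisfying $\MC$. The next result says that the minors account for all of its equality constraints.

\begin{Corollary}\label{cor:model}
Let $s=t=d\leq k,\ell$ and $K=\mathbb R$. A homogeneous polynomial vanishes on $\MM$ if and only if it lies in $J_\MC$. In every component of $\MV(J_\MC)$, the multiples of strictly positive distributions in $\MM$ are Zariski dense.
\end{Corollary}

A matroid of rank $d$ is \emph{paving} if it has no circuit with fewer than $d$ elements. Its \emph{circuit ideal} is generated by the minors $[A]$ of its circuits of size $d$. Its \emph{matroid ideal} is the vanishing ideal of its realizations in $\mathbb C^d$.

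\begin{Corollary}\label{cor:matroid}
Let $K=\mathbb C$, and let $M$ be a paving matroid of rank $d\geq3$ in which no element lies in three dependent hyperplanes. Let $G$ be the graph whose sets $E_v$ are the dependent hyperplanes. Then the circuit ideal of $M$ is radical, and the matroid ideal of $M$ is generated by $I_G$.
\end{Corollary}

Before turning to the proofs, we give some examples and relate the results to earlier work.

\begin{Example}\label{ex:small}
Let $s=t=d=3$.
\begin{enumerate}
\item For $k=\ell=3$ there is no large rectangle, and $J_\MC$ is prime. For $k=3$ and $\ell=4$ we get $J_\MC=I_3(P)\cap I_0$, where $I_0$ is minimally generated by $16$ cubics and $28$ forms of degree $12$. This agrees with the computations in \cite{CMR,PS}.
\item For $k=\ell=4$ we again have $J_\MC=I_3(P)\cap I_0$. The minimal packings are the $8$ copies of $K_{3,4}$ and the $72$ complements of two disjoint edges. So $I_0$ is minimally generated by $32$ cubics, $8\cdot28=224$ forms of degree $12$, and $72\cdot36=2592$ forms of degree $14$.
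\item For $k=4$ and $\ell=5$ there are $22$ components:
\smallskip
\begin{center}
\begin{tabular}{cccc}
\toprule
Rectangles & Ideal & Occurrences & Dimension\\
\midrule
none & $I_0$ & 1 & 38\\
$3\times4$ & $I_\pi$ & 20 & 38\\
$4\times5$ & $I_3(P)$ & 1 & 42\\
\bottomrule
\end{tabular}
\end{center}
\smallskip
For the rectangle $[3]\times[4]$, the minimal packings in $G/\pi$ are pairs of parallel edges. With $e=(4,5)$ we obtain
\[
I_\pi=I_3(P_{\MY\setminus\{e\}})+I_2(P_{R_4\setminus\{e\}})+I_2(P_{C_5\setminus\{e\}}).
\]
\end{enumerate}
\end{Example}

\begin{Remark}
On the level of sets, Theorem~\ref{thm:decomp} is an explicit form of Liwski's decomposition \cite{Liw}, and for $d=3$ the list of components in Corollary~\ref{cor:grid} is due to him. The auxiliary vector $z$ plays the role of the centre of projection in the lifting polynomials of \cite{CMaM,LM}, which cut out the matroid varieties of Corollary~\ref{cor:matroid} set-theoretically. The new part is the passage from sets to ideals in Theorems~\ref{thm:radical} and~\ref{thm:prime}.
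\end{Remark}

\begin{Remark}[Statistical interpretation]
For the classical intersection axiom, and for the ideals decomposed in \cite{CMR}, only one component contains strictly positive distributions. By Corollary~\ref{cor:model}, here all components do, so positivity alone yields no further equation. The axiom is replaced by an alternative, which follows from Lemma~\ref{lem:F}(1). If $P\in\MM$ and $T$ is a packing on a set $B$ of rows and columns of the grid, then either $F_T$ vanishes identically at $P$, or the vectors $p_e$ in all these rows and columns lie in a single hyperplane. When $B$ consists of all rows and columns, the second possibility is the rank condition of $X\indep\{Y_1,Y_2\}\mid H$, where $H$ has $d-1$ states.
\end{Remark}

\section{Proofs of main results}\label{sec:proofs}

All our ideals are defined over $\mathbb Q$, and the algebraic assertions descend along field extensions. We therefore assume that $K$ is algebraically closed, except in the proof of Corollary~\ref{cor:model}.

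We attach to each vertex a hyperplane containing its columns, and study the resulting incidence scheme $Z$. This is the Kempf--Lascoux--Weyman method \cite{Wey}, except that $Z$ is in general reducible and the Koszul complex of its equations is not exact. Locally, $Z$ is defined by one bilinear equation for each edge. We use this to filter $\MO_Z$ by sheaves that come from the smaller graphs $G/\pi$, twisted by positive line bundles. The positivity drives an induction which shows that the Koszul homology does not affect global sections.

We start with the combinatorics. By a theorem of Nash-Williams \cite{NW}, a set $S$ of non-loop edges is a union of $n$ forests if and only if $|S\cap E[B]|\leq n(|B|-1)$ for all non-empty $B\subseteq V$. We call $S$ \emph{sparse} if it contains no packing.

\begin{Lemma}\label{lem:sparse}
\begin{enumerate}
\item A set $S$ of non-loop edges is sparse if and only if $|S\cap E[B]|<n(|B|-1)$ whenever $|B|\geq2$. In this case $S$, together with a new edge between any two distinct vertices, is a union of $n$ forests.
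\item For $a,b\geq1$, there is a packing on the vertex set of $K_{a,b}$ if and only if $a,b\geq d$ and $(a-n)(b-n)\geq n(n-1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) A packing violates one of the strict inequalities. Conversely, let $T\subseteq S$ be minimal among the subsets that violate one of them, say for $B$. Then $T\subseteq E[B]$ and $|T|=n(|B|-1)$, and $T$ satisfies the weak inequalities for all vertex sets. So $T$ is a union of $n$ forests, which by counting are disjoint spanning trees on $B$. The last assertion is again the theorem of Nash-Williams.

(2) The inequality is equivalent to $ab\geq n(a+b-1)$, so it is necessary. Every vertex of a packing has degree at least $n$, so $a,b\geq n$, and the inequality then forces $a,b>n$. Conversely, if the inequality holds, then by (1) there is a packing on some $B$. This set has at least $n$ vertices on each side. A vertex joined to $B$ by $n$ edges can be attached to the $n$ trees, so we can add the remaining vertices one at a time.
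\end{proof}

Let $\PP^n$ be the space of hyperplanes $u^\perp\subset K^d$, and put $\XX=(\PP^n)^V$. The \emph{incidence scheme} $Z=Z_G\subseteq\XX\times\Spec R$ is defined by the equations
\begin{equation}\label{eq:incidence}
u_v\cdot p_e=0\qquad(v\in V,\ e\in E_v).
\end{equation}
It projects onto $\MV(J_G)$. For a partition $\pi$, let $Z_\pi^\circ$ be the set of points of $Z$ at which $u_v=u_w$ holds exactly when $v$ and $w$ lie in the same block. This is a vector bundle over a dense open subset of the partial diagonal $\XX_\pi=(\PP^n)^\pi\subseteq\XX$. Let $Z_\pi=Z_{G,\pi}$ be its closure, with the reduced structure. Then $Z_\pi$ is irreducible, and
\begin{equation}\label{eq:dim}
Z_{G,\pi}=Z_{G/\pi,0},\qquad\dim Z_\pi=n|\pi|+(n-1)|E|+|E_\pi| .
\end{equation}
We write $\sigma\leq\pi$ if $\sigma$ refines $\pi$. For $d=3$, the sets $Z$ and $Z_\pi^\circ$ are, up to duality and scaling, the picture space of $G$ and its cellules, studied by Martin \cite{Mar}.

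The \emph{standard chart} is the open set on which every $u_v$ has non-zero last coordinate. The group $\GL_d$ preserves $Z$ and each $Z_\pi$, and the translates of the standard chart cover $Z$. On the chart we write $u_v=(x_v,1)$ and $p_e=(q_e,p_{d,e})$, where $x_v$ and $q_e$ have length $n$. One of the equations \eqref{eq:incidence} eliminates $p_{d,e}$, so the chart has coordinate ring
\[
A_G=K[x,q]\big/\la f_e : e\text{ is not a loop}\ra,\qquad f_e=q_e\cdot(x_v-x_w)\quad\text{for }e=vw .
\]

If a set of edges is a union of $n$ forests, then for general $q$ its forms $f_e$ are linearly independent functions of $x$. To see this, make the forests disjoint and let $q_e$ be the $i$th unit vector on the $i$th forest. For a packing $T$ on $B$, let $D_T\in K[q]$ be the determinant of the forms $f_e$, $e\in T$, in the coordinates of the differences $x_v-x_{v_0}$. It is non-zero and multilinear in the $q_e$, $e\in T$. It is the pure condition of White and Whiteley \cite{WW}, and for $n=2$ it is a homogeneous form of Martin's tree polynomial. Cramer's rule gives
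\begin{equation}\label{eq:cramer}
D_T\,(x_v-x_w)=0\quad\text{in }A_G\qquad(v,w\in B).
\end{equation}

\begin{Lemma}\label{lem:F}
Let $T$ be a packing on $B$, let $r=|B|-1$, and let $\pi$ be a partition of $V$.
\begin{enumerate}
\item If $B$ is not contained in a block of $\pi$, then the coefficients of $F_T$ vanish on $Z_\pi$.
\item If $B$ is contained in a block of $\pi$ and $v\in B$, then $F_T(z)=\pm(u_v\cdot z)^rD_T$ on the standard chart of $Z_\pi$.
\item If $T'\subseteq T$ is a packing, then $F_{T'}$ divides $F_T$ in $R[z]$.
\item The span of the coefficients of $F_T$ is stable under $\GL_d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take a point of $Z_\pi^\circ$ and a general $z$, and scale each $u_v$ so that $u_v\cdot z=1$. Then $y_v=u_v-u_{v_0}$ is a non-zero solution of \eqref{eq:system}.

(2) Let $u$ be the common value of the $u_v$, $v\in B$. Make the unimodular substitution $y_v=(y_v',0)+\gamma_vu$. Since $u\cdot p_e=0$ for $e\in T$, the equations \eqref{eq:system} become $(y'_v-y'_w)\cdot q_e=0$ and $(y_v',0)\cdot z+\gamma_v(u\cdot z)=0$. This system is block triangular.

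(3) Choose $v_0$ in the vertex set of $T'$. The system for $T'$ is then a diagonal block of a block triangular form of the system for $T$.

(4) Replacing $(P,z)$ by $(gP,gz)$ multiplies $F_T$ by $\det(g)^r$.
\end{proof}

The proof of the next proposition follows the pattern of the Gr\"obner degenerations of multiview varieties in \cite{AST,Li,CDG}.

\begin{Proposition}\label{prop:local}
The ideal of $Z_0$ in $A_G$ is generated by the polynomials $D_T$ of all packings $T$. The variety $Z_0$ has rational singularities.
\end{Proposition}

\begin{proof}
Loops only contribute free variables to $A_G$, so we assume that there are none. Let $\fq\subseteq K[x,q]$ be the ideal of $Z_0$. It is a prime of height $|E|$, homogeneous in $x$ and in each $q_e$. By \eqref{eq:cramer} it contains the ideal $\fq'$ generated by all $f_e$ and all $D_T$.

\smallskip
\textbf{Step 1: coordinates.} Let $W=(K^n)^V$ be the space of all $x$, and let $N=\dim W$. Fix general vectors $a_e\in K^n$, so that $D_T(a)\neq0$ for all $T$. For a sparse set $S$ put
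\[
W_S=\{x\in W : a_e\cdot(x_v-x_w)=0\text{ for all }e=vw\in S\}.
\]
By Lemma~\ref{lem:sparse}(1) and the linear independence noted above, $W_S$ has codimension $|S|<N$ and lies in none of the subspaces $\{x_v=x_w\}$, $v\neq w$. Choose a general basis of $W$, with coordinates $\xi_1,\dots,\xi_N$, and let $W^{j}$ be the span of the first $j$ basis vectors. Then for every sparse $S$ we have $W_S\cap W^{|S|}=0$, and $W_S\cap W^{|S|+1}$ contains a non-zero point with pairwise distinct $x_v$. For each $e$, choose a basis of $K^n$ that starts with $a_e$, and let $\eta_{e,1},\dots,\eta_{e,n}$ be the coordinates of $q_e$ in it. We use a lexicographic order in which $\xi_1>\dots>\xi_N$ are the largest variables and $\eta_{e,1}>\dots>\eta_{e,n}$. Write $\eta_S=\prod_{e\in S}\eta_{e,1}$.

\smallskip
\textbf{Step 2: initial terms.} A polynomial that is multilinear in the $q_e$, $e\in S$, and non-zero at $a$ has initial monomial $\eta_S$. So $\ini(D_T)=\eta_T$. Now let $S$ be sparse, with $|S|=j\geq1$. Write the column vector $(f_e)_{e\in S}$ as $\sum_i\xi_i\Phi_i$, where $\Phi_i$ depends only on $q$. Then $\fq'$ contains
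\[
\det\Big(\Phi_1,\dots,\Phi_{j-1},\sum_i\xi_i\Phi_i\Big)=\sum_{i\geq j}\xi_i\det(\Phi_1,\dots,\Phi_{j-1},\Phi_i).
\]
The coefficient of $\xi_j$ is non-zero at $a$, because $W_S\cap W^j=0$. So the initial monomial is $\xi_j\eta_S$. We conclude that $\ini(\fq')$ contains the squarefree monomial ideal
\[
\fb=\la\eta_T : T\text{ is a packing}\ra+\la\xi_{|S|}\,\eta_S : S\neq\emptyset\text{ is sparse}\ra .
\]
At a point of $\MV(\fb)$, the set $S=\{e:\eta_{e,1}\neq0\}$ and all its subsets are sparse. It follows that $\MV(\fb)$ is the union, over all sparse $S$, of the linear spaces
\[
L_S=\{\xi_1=\dots=\xi_{|S|}=0,\ \ \eta_{e,1}=0\text{ for }e\notin S\}.
\]
Each of them has codimension $|E|$.

\smallskip
\textbf{Step 3: every $L_S$ occurs.} The zero set of an initial ideal of a prime is equidimensional, of the same dimension as the prime \cite{KS}. So $\MV(\ini\fq)$ is the union of some of the $L_S$. Fix a sparse $S$, and let $\Lambda\subseteq\PP(W)\times(\PP^{n-1})^E$ be defined by
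\[
x\in W^{|S|+1},\qquad\eta_{e,i}=0\ \ (e\in S,\ i>1),\qquad\eta_{e,i}=0\ \ (e\notin S,\ i>2).
\]
The set $\Lambda$ contains a zero of $\fq$. Indeed, take $x\in W_S\cap W^{|S|+1}$ as in Step~1, take $q_e=a_e$ for $e\in S$, and for $e\notin S$ take a non-zero solution $q_e$ of $f_e=0$ in the prescribed two-dimensional space. Now $\Lambda$ is closed and stable under scaling of the coordinates $\xi,\eta$. Taking the limit along a one-parameter subgroup that degenerates $\fq$ to $\ini\fq$, we find a point of $\Lambda$ on some $L_{S'}\subseteq\MV(\ini\fq)$. At this point $\eta_{e,1}\neq0$ for $e\in S$, so $S\subseteq S'$. Also $0\neq x\in W^{|S|+1}$, so $|S'|\leq|S|$. Hence $S'=S$.

Thus $\MV(\ini\fq)=\MV(\fb)$. As $\fb$ is radical, we get $\ini\fq\subseteq\fb\subseteq\ini\fq'\subseteq\ini\fq$, and therefore $\fq=\fq'$.

\smallskip
\textbf{Step 4: singularities.} Add one variable to $x$ and one to each $q_e$. Then $\fq$ defines a subvariety of $\PP^N\times(\PP^n)^E$ that contains the standard chart of $Z_0$ as an open subset. By Step~3 its class is $\sum_Sh^{|S|}\prod_{e\notin S}h_e$, where $h$ and $h_e$ are the hyperplane classes. This is a sum of distinct monomials. In characteristic zero, an irreducible subvariety of a product of projective spaces with such a class has rational singularities; see \cite{Bri} and \cite[Theorem~4.3]{BF}.
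\end{proof}

For $\pi\in\Pi$, a \emph{packing of $\pi$} is a tuple $\mathbf T=(T_B)$ of packings, one on each block $B$ with $|B|\geq2$. Let $\ff_\pi\subseteq R$ be the ideal generated by the products $\prod_BF_{T_B}(z_B)$, for all $\mathbf T$ and all $z_B\in K^d$. Equivalently, it is generated by the products of one coefficient from each $F_{T_B}$. In particular $\ff_0=R$. We put
\[
\MG_\pi=\ff_\pi\,\MO_{Z_\pi}\subseteq\MO_{Z_\pi}.
\]
An \emph{upper set} is a subset $\MU\subseteq\Pi$ such that $\pi\in\MU$ and $\pi\leq\sigma\in\Pi$ imply $\sigma\in\MU$. Let $\MI_\MU\subseteq\MO_Z$ be the sheaf of functions that vanish on $Z_\sigma$ for all $\sigma\in\Pi\setminus\MU$.

\begin{Proposition}\label{prop:filtration}
The scheme $Z$ is reduced, and $Z=\bigcup_{\pi\in\Pi}Z_\pi$. If $\pi$ is a minimal element of an upper set $\MU$, then restriction to $Z_\pi$ gives an exact sequence
\begin{equation}\label{eq:filtration}
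0\longrightarrow\MI_{\MU\setminus\{\pi\}}\longrightarrow\MI_\MU\longrightarrow\MG_\pi\longrightarrow0 .
\end{equation}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:F}(4) it suffices to work on the standard chart. Let $K[Z_\pi]$ be the coordinate ring of $Z_\pi$ on this chart. Put $Q_\pi=K[q_e:e\in E_\pi]$, and let $\fd_\pi\subseteq Q_\pi$ be the ideal generated by the products $D_{\mathbf T}=\prod_BD_{T_B}$. By Lemma~\ref{lem:F}(2), $\MG_\pi$ corresponds to the ideal $\fd_\pi K[Z_\pi]$. Put $\fa_\MU=\sum_{\sigma\in\MU}\fd_\sigma A_G$. We claim that for $\pi$ minimal in $\MU$ the sequence
\begin{equation}\label{eq:localfiltration}
0\longrightarrow\fa_{\MU\setminus\{\pi\}}\longrightarrow\fa_\MU\longrightarrow\fd_\pi K[Z_\pi]\longrightarrow0
\end{equation}
is exact.

By \eqref{eq:cramer}, $\fd_\sigma$ vanishes on $Z_\pi$ unless $\sigma\leq\pi$. So $\fa_{\MU\setminus\{\pi\}}$ restricts to zero, and $\fa_\MU$ restricts onto $\fd_\pi K[Z_\pi]$. It remains to show that an element of $\fd_\pi A_G$ that vanishes on $Z_\pi$ lies in $\fa_{\MU\setminus\{\pi\}}$.

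Let $G_\pi$ be the graph $G/\pi$ without its loops, and let $\fq\subseteq A_{G_\pi}$ be the ideal of $Z_{G_\pi,0}$. By \eqref{eq:cramer}, the ideal $\fd_\pi A_G$ is annihilated by the entries of $x_v-x_w$ for $v,w$ in the same block. Hence it is a module over
\[
A_G/\la x_v-x_w : v,w\text{ in the same block}\ra=A_{G/\pi}=Q_\pi\otimes_KA_{G_\pi},
\]
and multiplication is a surjection $\fd_\pi\otimes_KA_{G_\pi}\to\fd_\pi A_G$. Its composite with the restriction to $K[Z_\pi]=Q_\pi\otimes_K(A_{G_\pi}/\fq)$ has kernel $\fd_\pi\otimes_K\fq$. By Proposition~\ref{prop:local}, $\fq$ is generated by the determinants $D_T$ of the packings $T$ in the graph $G_\pi$. So it is enough to show that $D_{\mathbf T}D_T\in\fa_{\MU\setminus\{\pi\}}$ for every such $T$ and every packing $\mathbf T$ of $\pi$.

Let $T$ be a packing on the set of blocks $\{B_1,\dots,B_m\}$, and let $\sigma>\pi$ be obtained by merging these blocks. For singleton blocks put $T_{B_i}=\emptyset$ and $D_\emptyset=1$. Then $\widetilde T=T\cup T_{B_1}\cup\dots\cup T_{B_m}$ is a packing in $G$ on $B_1\cup\dots\cup B_m$. So $\sigma$ is admissible, and $\sigma\in\MU\setminus\{\pi\}$. The forms $f_e$ with $e\in T_{B_i}$ involve only differences within $B_i$. This makes the matrix of $D_{\widetilde T}$ block triangular, and $D_{\widetilde T}=\pm D_T\prod_iD_{T_{B_i}}$. Hence $D_{\mathbf T}D_T\in\fd_\sigma$, which proves the claim.

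Every upper set is obtained from $\Pi$ by repeatedly removing a minimal element, and $\fa_\Pi=A_G$. So \eqref{eq:localfiltration} shows by descending induction that $\fa_\MU$ is the ideal of $\MI_\MU$. This gives \eqref{eq:filtration}. Finally $\fa_\emptyset=0$, so $A_G$ embeds in the product of the domains $K[Z_\pi]$, $\pi\in\Pi$.
\end{proof}

From now on we regard sheaves on $\XX\times\Spec R$ as quasi-coherent sheaves on $\XX$. This does not change their cohomology. The line bundles on $\XX$ are the $\MO(c)$ with $c\in\mathbb Z^V$, and $\eps_v$ denotes the unit vector of $v$. We use the same notation on $\XX_\pi$, and we put
\[
c_\pi=(|B|-1)_{B\in\pi}\in\mathbb Z^\pi .
\]
The next lemma is the source of positivity.

\begin{Lemma}\label{lem:split}
Let $\pi\in\Pi$. For each packing $\mathbf T$ of $\pi$ there is an $\MO_{Z_\pi}$-linear map $\delta_{\mathbf T}\colon\MO_{Z_\pi}(c_\pi)\to\MG_\pi$ with
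\[
\delta_{\mathbf T}\Big(\prod_B(u_B\cdot z_B)^{|B|-1}\Big)=\pm\prod_BF_{T_B}(z_B)\qquad\text{for all }z_B\in K^d .
\]
The sum $\bigoplus_{\mathbf T}\MO_{Z_\pi}(c_\pi)\to\MG_\pi$ of these maps is a split surjection of $\MO_{\XX_\pi}$-modules.
\end{Lemma}

\begin{proof}
We keep the notation of the previous proof. Let $\MT_B$ be the bundle of rank $n$ on $\XX_\pi$ with fibre $u_B^\perp$. It is the kernel of $\MO^d\to\MO(\eps_B)$, so $\det\MT_B^*=\MO(\eps_B)$. The column of a loop at $B$ in $G/\pi$ is an arbitrary vector of $\MT_B$. Therefore
\[
\MO_{Z_\pi}=\MS\otimes_{\MO_{\XX_\pi}}\MO_{Z_{G_\pi,0}},\qquad\MS=\Sym\Big(\bigoplus_{e\in E_\pi}\MT_{B(e)}^*\Big),
\]
where $B(e)$ is the block that contains the endpoints of $e$.

The group $\Gamma=\prod_{B\in\pi}\GL_n$ acts on $Q_\pi$, the factor of $B(e)$ acting on $q_e$. The frame bundles of the $\MT_B$ associate a sheaf on $\XX_\pi$ to each rational $\Gamma$-module, and $Q_\pi$ gives $\MS$. Replacing every $q_e$, $e\in T_B$, by $gq_e$ multiplies $D_{T_B}$ by $\det(g)^{|B|-1}$. So the line $KD_{\mathbf T}$ is a submodule, and it gives $\bigotimes_B(\det\MT_B^*)^{|B|-1}=\MO(c_\pi)$. In characteristic zero $\Gamma$ is linearly reductive. Hence both maps in
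\[
\bigoplus_{\mathbf T}KD_{\mathbf T}\otimes_KQ_\pi\twoheadrightarrow\fd_\pi\hookrightarrow Q_\pi
\]
split as maps of $\Gamma$-modules. Pass to the associated sheaves and tensor with $\MO_{Z_{G_\pi,0}}$. We obtain maps $\delta_{\mathbf T}\colon\MO_{Z_\pi}(c_\pi)\to\MO_{Z_\pi}$ whose sum is a split surjection onto its image.

On the standard chart, $p\mapsto q$ trivializes $\MT_B$. Up to sign, the induced trivialization of $\MO(\eps_B)$ is the one given by $u_B=(x_B,1)$, and $\delta_{\mathbf T}$ is multiplication by $\pm D_{\mathbf T}$. So the stated formula holds on the chart by Lemma~\ref{lem:F}(2), and hence on the variety $Z_\pi$. The sections $\prod_B(u_B\cdot z_B)^{|B|-1}$ generate $\MO(c_\pi)$, so the image is $\MG_\pi$.
\end{proof}

We use a variant of multigraded regularity \cite{MS}. For $c\in\mathbb Z^V$ put $\|c\|=\sum_v\max(0,-c_v)$. We call a bounded complex $\MF$ of quasi-coherent sheaves on $\XX$ \emph{regular} if its hypercohomology satisfies
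\[
H^i(\XX,\MF(c))=0\qquad\text{for all }c\in\mathbb Z^V\text{ and all }i>\|c\| .
\]
Shifts are such that $H^i(\MF[1])=H^{i+1}(\MF)$. We will use the following properties.
\begin{itemize}
\item[(R1)] The sheaf $\MO_\XX$ is regular. Indeed, by the K\"unneth formula, $H^i(\MO(c))\neq0$ implies $i=n\nu$, where $\nu$ is the number of $v$ with $c_v\leq-d$.
\item[(R2)] Direct sums, direct summands and extensions of regular complexes are regular.
\item[(R3)] If $\MF$ is regular, then so are $\MF[1]$, $\MF(-\eps_v)[1]$, and $\MF(c)$ for $c\geq0$. In particular, the quotient of a regular complex by a regular subcomplex is regular.
\item[(R4)] A regular sheaf on $\XX_\pi$ is regular on $\XX$. Indeed, restricting $\MO(c)$ to $\XX_\pi$ adds up the entries of $c$ in each block, which does not increase $\|c\|$.
\end{itemize}

Let $\MK_G$ be the Koszul complex of the equations \eqref{eq:incidence}, placed in degrees $\leq0$. Its term of degree $-i$ has one summand $\MO(-b)\otimes_KR$ for each set of $i$ equations, where $b_v$ counts the chosen equations that involve $u_v$. By (R1)--(R3), $\MK_G$ is regular. Let $\MN_G$ be the kernel of the surjection of complexes $\MK_G\to\MO_Z$.

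\begin{Proposition}\label{prop:regular}
For every graph $G$, the complex $\MN_G[-1]$ and the sheaves $\MI_{\Pi\setminus\{0\}}$ and $\MO_{Z_0}$ are regular.
\end{Proposition}

\begin{proof}
We use induction on the number $m$ of edges that are not loops. Assume that the statement holds for all graphs with fewer than $m$ such edges. We first note a consequence.
\begin{itemize}
\item[$(*)$] Let $\pi$ be an admissible partition for a graph with at most $m$ non-loop edges, and let $w$ lie in a block $B$ with $|B|\geq2$. Then $\MG_\pi(-\eps_w)$ is regular.
\end{itemize}
Indeed, the edges of a packing on $B$ become loops when we identify the blocks. So $\MO_{Z_\pi}$ is regular on $\XX_\pi$, by \eqref{eq:dim} and induction. By Lemma~\ref{lem:split}, $\MG_\pi(-\eps_w)$ is a direct summand of a sum of copies of $\MO_{Z_\pi}(c_\pi-\eps_B)$. Since $c_\pi-\eps_B\geq0$, statement $(*)$ follows from (R2)--(R4).

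We now show that $\MN_G[-1]$ is regular. If $m=0$, then $Z$ is a vector bundle whose codimension is the number of equations, so $\MN_G$ is exact. Otherwise, choose an edge $e=vw$ with $v\neq w$, and let $G'$ be the graph in which $e$ is replaced by a loop at $v$. The equations of $Z$ are those of $Z'=Z_{G'}$ together with $\varphi=u_w\cdot p_e$. So $\MK_G$ is the mapping cone of $\varphi\colon\MK_{G'}(-\eps_w)\to\MK_{G'}$, and the map $\MK_G\to\MO_Z$ factors into two surjections
\[
\MK_G\longrightarrow\big[\,\MO_{Z'}(-\eps_w)\xrightarrow{\ \varphi\ }\MO_{Z'}\,\big]\longrightarrow\MO_Z .
\]
The kernel of the first is the cone of $\varphi\colon\MN_{G'}(-\eps_w)\to\MN_{G'}$. The kernel of the second is quasi-isomorphic to $\mathcal A(-\eps_w)[1]$, where $\mathcal A\subseteq\MO_{Z'}$ is the annihilator of $\varphi$. Hence $\MN_G[-1]$ is built by extensions from
\[
\MN_{G'}[-1],\qquad\big(\MN_{G'}[-1]\big)(-\eps_w)[1],\qquad\mathcal A(-\eps_w).
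\]
The first two are regular by induction and (R3). For the third, recall that $Z'$ is the reduced union of the varieties $Z_{G',\pi}$, with $\pi$ admissible for $G'$. On $Z_{G',\pi}$ the column $p_e$ is an arbitrary vector of $u_v^\perp$. So $\varphi$ vanishes identically on $Z_{G',\pi}$ exactly when $v$ and $w$ lie in the same block. These partitions form an upper set $\MU$ for $G'$, and $\mathcal A=\MI_\MU$. By \eqref{eq:filtration}, the sheaf $\mathcal A(-\eps_w)$ has a filtration with quotients $\MG_\pi(-\eps_w)$, $\pi\in\MU$. It is regular by $(*)$.

Thus $\MN_G[-1]$ is regular. By (R3), so are $\MN_G$ and $\MO_Z=\MK_G/\MN_G$. The sheaf $\MI_{\Pi\setminus\{0\}}$ has a filtration with quotients $\MG_\pi$, $\pi\neq0$, which are regular by $(*)$ and (R3). So it is regular, and so is $\MO_{Z_0}=\MO_Z/\MI_{\Pi\setminus\{0\}}$.
\end{proof}

\begin{Lemma}\label{lem:sections}
\begin{enumerate}
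\item For $c\geq0$, the natural maps
\[
H^0(\XX,\MO(c))\otimes_KR\longrightarrow H^0(\MO_Z(c))\longrightarrow H^0(\MO_{Z_0}(c))
\]
are surjective.
\item The kernel of $R\to H^0(\MO_Z)$ is generated by polynomials each of which is a multilinear form in the columns of $P_A$, for some $v\in V$ and some $A\subseteq E_v$ with $|A|=d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $c\geq0$. By Proposition~\ref{prop:regular} we have $H^1(\MI_{\Pi\setminus\{0\}}(c))=0$, so the second map in (1) is surjective. We also have $H^0(\MN_G(c))=H^1(\MN_G(c))=0$, so $H^0(\MO_Z(c))=H^0(\MK_G(c))$. We compute the latter by the spectral sequence
\[
\mathrm E_1^{-i,j}=H^j(\XX,\MK_G^{-i}(c))\ \Longrightarrow\ H^{j-i}(\MK_G(c)).
\]
It consists of $R$-modules graded by $\mathbb N^E$, where the entries of $p_e$ have degree $\eps_e$.

Suppose that a summand $\MO(-b)\otimes R$ of $\MK_G^{-i}$ contributes to $\mathrm E_1^{-i,j}$, and let $\nu$ be the number of $v$ with $c_v-b_v\leq-d$. Then $j=n\nu$ and $i=\sum_vb_v\geq d\nu$, so $j-i\leq-\nu$. Hence the only term of total degree $0$ is $\mathrm E_1^{0,0}=H^0(\MO(c))\otimes R$, and there are no terms of positive total degree. This proves (1).

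Now let $c=0$. The kernel of $R=\mathrm E_1^{0,0}\to\mathrm E_\infty^{0,0}$ comes from the terms of total degree $-1$. If $\nu=0$, such a term has $b=\eps_v$, and $H^0(\MO(-\eps_v))=0$. If $\nu=1$, then $b=d\eps_v$. So the only such term is $\mathrm E_1^{-d,n}$. It is a free $R$-module with one generator of degree $\sum_{e\in A}\eps_e$ for each $v$ and each $d$-subset $A\subseteq E_v$. Its outgoing differentials vanish before the $d$th page, because their targets are zero. Therefore the kernel is a graded quotient of $\mathrm E_1^{-d,n}$. This proves (2).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:radical}}]
The scheme $Z$ is reduced and projects onto $\MV(J_G)$. So the kernel of $R\to H^0(\MO_Z)$ is $\sqrt{J_G}$. Let $g$ be one of its generators from Lemma~\ref{lem:sections}(2), a multilinear form in the columns of $P_A$ with $A\subseteq E_v$. Any singular $d\times d$ matrix $P_A$, extended by zero columns, is a point of $\MV(J_G)$. So $g$ vanishes on all singular matrices. As the determinant is irreducible, $g$ is a multiple of $[A]\in J_G$.
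\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:prime}}]
By Theorem~\ref{thm:radical} and Lemma~\ref{lem:sections}(1) we have $H^0(\MO_Z)=R/J_G$. We claim that for every upper set $\MU$, the ideal $H^0(\MI_\MU)$ is the image of $\sum_{\pi\in\MU}\ff_\pi$.

If $\pi\in\MU$ and $\sigma\in\Pi\setminus\MU$, then $\pi\not\leq\sigma$, and $\ff_\pi$ vanishes on $Z_\sigma$ by Lemma~\ref{lem:F}(1). So the image is contained in $H^0(\MI_\MU)$. By \eqref{eq:filtration} and induction on $|\MU|$, it remains to show that $\ff_\pi\to H^0(\MG_\pi)$ is surjective. Lemma~\ref{lem:sections}(1) for $G/\pi$ shows that the $R$-module $H^0(\MO_{Z_\pi}(c_\pi))$ is generated by $H^0(\XX_\pi,\MO(c_\pi))$. In characteristic zero, this space is spanned by the products $\prod_B(u_B\cdot z_B)^{|B|-1}$. The surjection in Lemma~\ref{lem:split} is $R$-linear, and it is surjective on global sections because it splits. So $H^0(\MG_\pi)$ is generated by the products $\prod_BF_{T_B}(z_B)$. This proves the claim.

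Let $\fp$ be the kernel of $R\to H^0(\MO_{Z_0})$. It is prime, because $Z_0$ is integral. The claim for $\MU=\Pi\setminus\{0\}$ gives $\fp=J_G+\sum_{\pi\neq0}\ff_\pi$. The last sum is generated by the coefficients of $F_T$ for all packings $T$, and by Lemma~\ref{lem:F}(3) the minimal packings suffice. Hence $\fp=I_G$, and $\MV(I_G)$ is the projection of $Z_0$.

By Lemma~\ref{lem:sections}(1) and Proposition~\ref{prop:regular}, we have $H^0(\MO_{Z_0})=R/I_G$ and $H^i(\MO_{Z_0})=0$ for $i>0$. So for the projection $\rho\colon Z_0\to\MV(I_G)$, the natural map $\MO_{\MV(I_G)}\to\mathbf R\rho_*\MO_{Z_0}$ is an isomorphism. Kov\'acs \cite[Theorem~1]{Kov} proved that if this map has a left inverse, for a morphism of varieties in characteristic zero whose source has rational singularities, then the target has rational singularities. By Proposition~\ref{prop:local} this applies to $\rho$.
\end{proof}

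\begin{proof}[{\bf Proof of Theorem~\ref{thm:decomp}}]
By the previous proof, applied to $G/\pi$, the prime $I_\pi$ is the ideal of the projection of $Z_\pi$. So Proposition~\ref{prop:filtration} and Theorem~\ref{thm:radical} give $J_G=\bigcap_{\pi\in\Pi}I_\pi$.

Let $\pi\in\Pi\setminus\ML$, and let $\{v\}$ be a block all of whose edges lead to another block $B$. Since $|E_v|\geq n$, merging $\{v\}$ and $B$ gives an admissible partition $\sigma$. Replacing $u_v$ by $u_B$ takes a point of $Z_\pi^\circ$ to a point of $Z_\sigma^\circ$ with the same matrix. So $I_\sigma\subseteq I_\pi$. Repeating this step, we see that the partitions in $\ML$ suffice.

Now let $\pi\in\ML$. We claim that at a general point of $Z_\pi$ every $P_{E_v}$ has rank $n$. If the block of $v$ is not a singleton, then $v$ has at least $n$ edges inside its block, and their columns are arbitrary vectors of $u_v^\perp$. If the block is $\{v\}$, choose $n$ edges at $v$ that include a loop or lead to at least two different blocks. For general $u$, their columns range independently over subspaces of $u_v^\perp$ that have dimension at least $n-1$ and whose sum is $u_v^\perp$. Any $j$ of these subspaces span at least $j$ dimensions. By Rado's theorem on independent transversals, the columns can be chosen linearly independent. This proves the claim.

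Hence a general point of $Z_\pi$ is the only point of $Z$ with its matrix. Together with \eqref{eq:dim}, this gives the dimension formula. It also shows that $I_\sigma\subseteq I_\pi$, for $\sigma\in\Pi$, implies $Z_\pi\subseteq Z_\sigma$. In that case $\XX_\pi\subseteq\XX_\sigma$, so $\sigma\leq\pi$. On the other hand, $\ff_\pi$ does not vanish on $Z_\pi$, by Lemma~\ref{lem:F}(2). So it does not vanish on $Z_\sigma$, and $\pi\leq\sigma$ by Lemma~\ref{lem:F}(1). Thus $\sigma=\pi$, and the decomposition is irredundant.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:mingens}}]
Each generator is multilinear in a set of columns, which we call its support. By the $\mathbb N^E$-grading, a redundant generator would be a combination of other generators whose supports are contained in its own. A packing inside some $E_v$ would contain $n$ parallel edges. So no minor is redundant. If $T$ is a minimal packing, then the only generators with support in $T$ are minors and the coefficients of $F_T$. Let $\pi$ be the partition with one block. The minors vanish on $Z_\pi$, whereas the coefficients of $F_T=\pm(u\cdot z)^rD_T$ are linearly independent functions on it.
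\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:grid}}]
By Lemma~\ref{lem:sparse}(2), the admissible partitions for $K_{k,\ell}$ are those given by families of large rectangles that pairwise share no row or column. Such a partition fails to lie in $\ML$ exactly when one of the rectangles uses all columns but not all rows, or all rows but not all columns. For the family $\{\MY\}$, the graph $G/\pi$ has one vertex, so $I_\pi=I_d(P)$. Theorem~\ref{thm:decomp} now gives the components and their dimensions. If $\MY$ is not large, then no rectangle is, and $I_0$ is the only component. If $\MY$ is large, then $I_0$ and $I_d(P)$ are different components.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:model}}]
A strictly positive distribution $P$ lies in $\MM$ if all $P_{C_j}$ and $P_{R_i}$ have non-negative rank at most $n$. Indeed, decompositions of the $P_{C_j}$ into $n$ non-negative matrices of rank at most one define a joint distribution of $(X,Y_1,Y_2,H_1)$ that satisfies the first statement in $\MC$. We define $H_2$ in the same way from the $P_{R_i}$, and take $H_1$ and $H_2$ to be independent given the observed variables.

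Fix $\pi\in\ML$. Since $d\geq3$, we can choose pairwise distinct real hyperplanes $u_B^\perp$, $B\in\pi$, that contain $\mathbf 1=(1,\dots,1)$. With $p_e=\mathbf 1$ for all $e$, this is a real point of $Z_\pi^\circ$. Each $u_B^\perp$ has a basis of strictly positive vectors with sum $\mathbf 1$. At every sufficiently close real point of $Z_\pi^\circ$, the orthogonal projection of this basis to the new hyperplane is again a strictly positive basis, and the columns at $B$ have positive coordinates in it. So all these points project to multiples of strictly positive distributions in $\MM$. They form a non-empty Euclidean open set of real points of the smooth irreducible variety $Z_\pi^\circ$, and are therefore Zariski dense in it. This proves the second assertion.

It follows that a homogeneous polynomial that vanishes on $\MM$ lies in every $I_\pi$, $\pi\in\ML$, and hence in $J_\MC$ by Theorem~\ref{thm:decomp}. The converse holds because the generators of $J_\MC$ vanish on $\MM$.
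\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:matroid}}]
Elements in no dependent hyperplane only add free variables, and we extend $J_G$ and $I_G$ accordingly. The circuit ideal is then $J_G$, so it is radical. The realizations of $M$ form an open subset of $\MV(J_G)$, which is non-empty by \cite{LM}. In a realization, different sets $E_v$ span different hyperplanes, so the realization lies in the projection of $Z_0^\circ$. Hence the realizations are dense in $\MV(I_G)$, and $I_G$ is prime by Theorem~\ref{thm:prime}.
\end{proof}

\section{Further questions}\label{sec:further}

A first direction is to allow a column to occur in three of the ideals of minors, as happens for three CI statements. Theorem~\ref{thm:radical} does not hold in this generality.

\begin{Example}
Let $d=3$. By Mn\"ev--Sturmfels universality for schemes \cite{LV}, there is a configuration of distinct points and distinct lines in the plane, with at least three points on each line, whose incidence scheme is not reduced. Take one column for each point and one ideal of $3$-minors for each line. If a point lies on lines $L_1,\dots,L_m$ with $m>3$, replace its column by $m-2$ columns, assigned to the triples $L_1,L_2,L_i$ for $3\leq i\leq m$. Now every column is used at most three times. Near a realization, each line is determined by two of its points, and the copies of a point are proportional. So the sum of these ideals defines a scheme with an open subset that is smooth and surjective over the incidence scheme. Hence the sum is not radical.
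\end{Example}

A second direction is positive characteristic, since the results of \cite{CMR} hold over any field. The generators in Proposition~\ref{prop:local} and the reducedness of $Z$ do not depend on the characteristic. The splitting in Lemma~\ref{lem:split} uses linear reductivity, and we do not know whether $J_G$ is radical over every field. We also do not know whether $J_G$ and $I_G$ have squarefree initial ideals.

Finally, our results do not cover $J_\MC$ when $s<d$ or $t<d$. The hyperplanes $u_v^\perp$ must then be replaced by subspaces of higher codimension, and the local equations are no longer one bilinear form for each edge. It would be interesting to know generators for the components that contain strictly positive distributions, already for $s=t=3$ and $d\geq4$.

\end{document}
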